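\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Optimal Function Tables for Secure Distributed\\ Matrix Multiplication with Colluding Workers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear secure distributed matrix multiplication with $K$ row blocks, $L$ column blocks, and privacy against $T$ colluding workers. The minimum number of workers was recently determined for $T=1$. We show that, for $T\geq2$ and over every sufficiently large finite field, the minimum is exactly
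\[
(K+1)(L+1)+(T-1)^2
\]
whenever $T=2$ or $\min\{K,L\}\geq7T^3$. The converse holds over every field and assumes no structure on the coefficient functions or the masks. For $\min\{K,L\}\geq8T^2$ the formula is correct to within $O(T)$, and for $\min\{K,L\}$ below about $T^2/2$ it is false. For all parameters we prove $N\geq KL+K+L+2T-2$. The matching schemes place the workers at the intersection points of two curves in $\mathbb P^1\times\mathbb P^1$. They belong to a family that also improves the best known worker counts for small parameters.
\end{abstract}

\section{Introduction}

In secure distributed matrix multiplication (SDMM), a user has $N$ workers multiply two matrices $A$ and $B$ over $\Fq$, and no $T$ workers together may learn anything about the matrices. Under the outer-product partition, $A$ is cut into row blocks $A_1,\ldots,A_K$ and $B$ into column blocks $B_1,\ldots,B_L$. The user then needs the $KL$ products $A_kB_\ell$.

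In a linear scheme~\cite{MH,FT}, worker $i\in[N]=\{1,\ldots,N\}$ receives
\[
X_i=\sum_{k=1}^Ka_k(i)A_k+\sum_{t=1}^Tu_t(i)R_t,
\qquad
Y_i=\sum_{\ell=1}^Lb_\ell(i)B_\ell+\sum_{t=1}^Tv_t(i)S_t,
\]
and returns $X_iY_i$. The masks $R_t,S_t$ are uniform, and they are independent of each other and of the data. We require that the pairs $(X_i,Y_i)$ seen by any $T$ workers be independent of $(A,B)$, and that each $A_kB_\ell$ be a fixed $\Fq$-linear combination of the responses. A \emph{scheme} always means one with these two properties. Let $N_q(K,L,T)$ be the least number of workers in a scheme over $\Fq$.

D'Oliveira, Gaggero, Jaramillo Gil, L\'opez, Mart\'inez-Reyes, and Vaghasiya~\cite{FT} proved that $N_q(K,L,1)$ equals $KL+K+L$ for $q\geq3$ and is one larger for $q=2$. For general $T$ they proved $N\geq KL+K+L$. This is two below the best constructions when $T=2$, and about $T^2$ below them when $K$ and $L$ are large. We close both gaps.

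\subsection{Related Work}

The closest work is~\cite{FT}, whose model and function-table criteria we use. Besides the results above, it gives a projective-line scheme with $T=2$ and $KL+K+L+2$ workers when $KL+K+L$ divides $q-1$. Makkonen and Hollanti~\cite{MH} proved $N\geq KL+\max\{K,L\}+2T-1$ under an MDS hypothesis on the masks.

Many known schemes come from degree tables~\cite{GASP,DT}. Byrne, D'Oliveira, and Tait~\cite{BDT} recently gave the constructions SHIFT and COVER. They also proved that integer degree tables need $KL+(KLT^2)^{1/3}$ workers, and that the best such tables use $n^2+3n^{4/3}+O(n^{7/6})$ workers when $K=L=T=n$. These converses apply only to degree tables.

The number in our main theorem first appeared as an upper bound. For $K\geq L\geq T\geq2$, the cyclic scheme CATx of Hofmeister, Bitar, and Wachter-Zeh~\cite{CAT} uses $(K+1)(L+1)+(T-1)^2$ workers when $K+1$ and $L+1$ are coprime to $T-1$ and the field has suitable roots of unity. It uses more workers when coprimality fails. Our construction removes both arithmetic conditions, at the price of a large field. Bivariate polynomials and algebraic curves were used for SDMM in different ways in~\cite{BIV,AG}.

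Our converse uses three earlier ideas. The first is the commutativity identity behind~\cite[Lemma~4]{FT}. The second is Hopf's bound for nonsingular bilinear maps~\cite{Hopf}. The third is Petridis's device of passing to a subset of least growth~\cite{Pet}; see~\cite{Lec} for linear versions of such sumset estimates. The irreducibility argument in our construction follows Harris~\cite{Har} and Ballico and Hefez~\cite{BH}.

\subsection{Summary of Results}

\begin{itemize}
\item For $T=2$ and all $K,L$, and for every $T\geq3$ with $\min\{K,L\}\geq7T^3$, the optimum over all large fields is $(K+1)(L+1)+(T-1)^2$.
\item For $\min\{K,L\}\geq8T^2$, every scheme needs this many workers up to an error below $7T^3/\min\{K,L\}$.
\item Every scheme has $N\geq KL+K+L+2T-2$. This contains the bounds $KL+K+L$ of~\cite{FT} and $KL+\max\{K,L\}+2T-1$ of~\cite{MH}, and it needs no MDS hypothesis.
\item For all $K,L$ and $1\leq r,s<T$, there are schemes over all large fields with $(K+r)(L+s)+(\lceil T/r\rceil-1)(\lceil T/s\rceil-1)$ workers.
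\end{itemize}

\section{Main Results}

\subsection{The Function-Table Conditions}

Let $\cA,\cB,\cU,\cV$ be the spans of the functions $a_k,b_\ell,u_t,v_t$ on $[N]$, respectively. Put $\cC=\cA+\cU$ and $\cD=\cB+\cV$. A product of function spaces denotes the span of the pointwise products. The \emph{nuisance space} is $\cN=\cC\cV+\cU\cD$. By~\cite[Theorems~1 and~2]{FT}, privacy and decodability are equivalent to the following two conditions.
\begin{itemize}
\item[(P)] For every set $\tau$ of at most $T$ workers, $\cC|_\tau=\cU|_\tau$ and $\cD|_\tau=\cV|_\tau$.
\item[(D)] The $KL$ functions $a_kb_\ell$ are linearly independent modulo $\cN$.
\end{itemize}
Every scheme has $\dim\cU=\dim\cV=T$, $\dim\cC=K+T$, and $\dim\cD=L+T$~\cite[Theorem~5 and Lemma~6]{FT}.

\subsection{Optimal Schemes for $T\geq2$}

\begin{theorem}\label{thm:main}
Suppose that $T=2$, or that $T\geq3$ and $\min\{K,L\}\geq7T^3$. Then every scheme over every finite field satisfies
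\[
N\geq(K+1)(L+1)+(T-1)^2 .
\]
Equality is attained over every $\Fq$ with $q\geq q_0(K,L,T)$.
\end{theorem}

In particular, $N_q(K,L,2)=KL+K+L+2$ for all large $q$. The projective-line scheme of~\cite{FT} is optimal over every field on which it is defined. So is CATx, in the range of the theorem, when $K+1$ and $L+1$ are coprime to $T-1$. Theorem~\ref{thm:main} follows from the next three theorems.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:general}
For all $K,L,T\geq1$, every scheme satisfies $N\geq KL+K+L+2T-2$.
\end{theorem}

For $T=2$, this is the converse in Theorem~\ref{thm:main}. For larger $T$, the cost of collusion is quadratic in $T$.

\begin{theorem}\label{thm:large}
If $T\geq3$ and $\min\{K,L\}\geq8T^2$, then every scheme satisfies
\[
N>(K+1)(L+1)+(T-1)^2-\frac{7T^3}{\min\{K,L\}} .
\]
\end{theorem}

When $\min\{K,L\}\geq7T^3$, the last term is at most one. Since $N$ is an integer, the remaining converse in Theorem~\ref{thm:main} follows.

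\subsection{The Complete-Intersection Construction}

\begin{theorem}\label{thm:construction}
Let $K,L\geq1$ and $1\leq r,s<T$. Over every $\Fq$ with $q\geq q_0(K,L,T)$, there is a scheme with
\[
N=(K+r)(L+s)+\bigl(\lceil T/r\rceil-1\bigr)\bigl(\lceil T/s\rceil-1\bigr).
\]
\end{theorem}

The choice $r=s=1$ gives achievability in Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:general}, it also shows that $N_q(K,L,3)$ is $KL+K+L+4$ or $KL+K+L+5$ for all $K,L$ and all large $q$.

For $T\geq3$, the choice $(r,s)=(2,1)$ uses $(T-1)\lfloor T/2\rfloor-L-1$ fewer workers than $r=s=1$. By symmetry, we obtain the following limit on the range of Theorem~\ref{thm:main}.

\begin{corollary}
If $T\geq3$ and $\min\{K,L\}<(T-1)\lfloor T/2\rfloor-1$, then $N_q(K,L,T)<(K+1)(L+1)+(T-1)^2$ for all large $q$.
\end{corollary}

Thus the hypothesis of Theorem~\ref{thm:large} has the right order. We have not been able to lower the threshold for exact equality from order $T^3$ to order $T^2$. We also do not determine the optimum over small fields. Our $q_0$ comes from the Lang--Weil estimate, and we make no claim that it is small.

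\section{Examples}

\subsection{Two Tables for $K=L=3$ and $T=2$}

The construction places the workers at the common zeros of two polynomials $P(x,y)$ and $Q(x,y)$. Take $P=x^4-y$ and $Q=xy^4-1$. The zeros are the points $(t,t^4)$ with $t^{17}=1$. The data functions are $x,x^2,x^3$ on the $A$-side and $xy,xy^2,xy^3$ on the $B$-side. The masks are $1,y$ and $1,x$, respectively. In exponents of $t$ modulo $17$, the function table is
\[
\begin{array}{c|ccc|cc}
 &5&9&13&0&1\\ \hline
1&6&10&14&1&2\\
2&7&11&15&2&3\\
3&8&12&16&3&4\\ \hline
0&5&9&13&0&1\\
4&9&13&0&4&5
\end{array}.
\]
This is the CATx table, transposed and shifted. Replacing $Q$ by $y^4-x$ gives the projective-line scheme of~\cite{FT}, with one intersection point at infinity. Theorem~\ref{thm:general} shows that no scheme uses fewer than these $17$ workers.

\subsection{Improved Worker Counts}

For $(K,L,T)=(5,3,4)$ and $(5,5,6)$, the best counts reported in~\cite{BDT} are $33$ and $56$. Theorem~\ref{thm:construction} gives $31$ with $(r,s)=(2,1)$ and $53$ with $(r,s)=(2,2)$. If $K=L=T=n$ and $n>1$ is a cube, then $r=s=n^{1/3}$ gives $n^2+3n^{4/3}-n^{2/3}+1$ workers. This is $n-n^{1/3}$ fewer than the SHIFT count given in~\cite{BDT}.

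\section{General Lower Bound}\label{sec:general}

Conditions (P) and (D) are rank conditions, so they survive extension of scalars. In Sections~\ref{sec:general}--\ref{sec:large} we work over the algebraic closure $\F$ of $\Fq$. Condition (D) says that multiplication induces an injection
\begin{equation}\label{eq:inj}
(\cC/\cU)\otimes(\cD/\cV)\longrightarrow\F^{N}/\cN .
\end{equation}
Hence $N\geq KL+\dim\cN$, and it remains to bound $\dim\cN$. Privacy enters only through the next lemma.

\begin{lemma}[Supports]\label{lem:support}
Let $u\in\cU$ and $v\in\cV$ be nonzero.
\begin{itemize}
\item[(a)] There is a complement $\cA_u$ of $\cU$ in $\cC$ whose functions are supported in $\supp u$. Likewise, there is a complement $\cB_v$ of $\cV$ in $\cD$ supported in $\supp v$.
\item[(b)] We have $ud\neq0$ for every nonzero $d\in\cD$, and $cv\neq0$ for every nonzero $c\in\cC$.
\end{itemize}
\end{lemma}

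\begin{proof}
Let $Z$ be the zero set of $u$. Since $\dim\cU|_Z\leq T-1$, there is $\tau\subseteq Z$ with $|\tau|\leq T-1$ such that every function in $\cU$ vanishing on $\tau$ vanishes on $Z$. Given $c\in\cC$, use (P) to choose $u'\in\cU$ with $c-u'$ zero on $\tau$. For $i\in Z$, condition (P) gives $u''\in\cU$ that agrees with $c-u'$ on $\tau\cup\{i\}$. Then $u''$ vanishes on $\tau$, hence at $i$. Thus $c-u'$ vanishes on $Z$, which proves (a).

For (b), take a nonzero $a\in\cA_u$. If $d\notin\cV$, then $ad\neq0$ by \eqref{eq:inj}. If $d\in\cV$, then $ab\neq0$ for a nonzero $b\in\cB_d$. In both cases the supports of $u$ and $d$ meet. The statements for $v$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start with $U'=\cU$ and $V'=\cV$, and repeat the following step until both spaces are lines. By Lemma~\ref{lem:support}(b), some function in $U'V'$ is nonzero at some worker $i$. Replace one of the two spaces, of dimension at least two, by its hyperplane of functions vanishing at $i$.

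After $2T-2$ steps we have lines $\langle u\rangle$ and $\langle v\rangle$, and $uv$ vanishes at all the chosen workers. The function used in each step vanishes at the earlier workers and not at the current one. Hence the restriction of $\cN$ to the chosen workers has dimension $2T-2$. It now suffices to find $K+L$ independent functions in $\cN$ supported in $\supp(uv)$.

Consider the map
\[
(\cA_u\oplus\langle u\rangle)\oplus(\cB_v\oplus\langle v\rangle)\longrightarrow\cN,\qquad(c,d)\longmapsto vc-ud .
\]
Its domain has dimension $K+L+2$, and its image is supported in $\supp(uv)$. We show that its kernel has dimension at most two. Write $\bar c$ and $\bar d$ for classes modulo $\cU$ and $\cV$.

Let $(c,d)$ be in the kernel. If $\bar c=0$, then $c=\lambda u$ for a scalar $\lambda$, so $u(\lambda v-d)=0$ and $d=\lambda v$. Symmetrically, $\bar d=0$ also forces $(c,d)\in\langle(u,v)\rangle$.

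Now let $(c,d)$ and $(c',d')$ be kernel elements outside $\langle(u,v)\rangle$. Then $uv(cd'-c'd)=0$. Since $cd'-c'd$ is supported in $\supp(uv)$, it is zero. By \eqref{eq:inj}, $\bar c\otimes\bar d'=\bar c'\otimes\bar d$, and all four factors are nonzero. Thus $\bar c'=\mu\bar c$ for some scalar $\mu$, and therefore $(c',d')-\mu(c,d)\in\langle(u,v)\rangle$. The kernel has dimension at most two, as required.
\end{proof}

\section{Products with Small Growth}\label{sec:growth}

We will need upper bounds on triple products such as $\cU\cD\cD$. They follow from the symmetry in the last two factors, which we study abstractly.

A \emph{system} is a bilinear map $U\times M\to E$, written $(u,m)\mapsto um$, between finite-dimensional $\F$-spaces, whose values span $E$. Put
\[
T=\dim U,\qquad n=\dim M,\qquad\rho=\dim E-n .
\]
We call $\rho$ the \emph{growth}. The system is \emph{nonsingular} if $um\neq0$ whenever $u\neq0$ and $m\neq0$. Define $\sigma(U,M)$ as the dimension of
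\begin{equation}\label{eq:sigma}
(E\otimes M)\big/\operatorname{span}\{um\otimes m'-um'\otimes m:\ u\in U,\ m,m'\in M\}.
\end{equation}
For function spaces under pointwise multiplication, $\dim(UMM)\leq\sigma(U,M)$.

A subspace $U'\subseteq U$ gives a system $U'\times M\to U'M$. A subspace $M'\subseteq M$ gives a quotient system $U\times M/M'\to E/UM'$.

\begin{lemma}\label{lem:basic}
Every system has the following properties.
\begin{itemize}
\item[(a)] If $0\neq m\in M$ and $U_m=\{u:um=0\}$, then $\sigma(U,M)\leq\dim(E/U_mM)+\sigma(U,M/\langle m\rangle)$.
\item[(b)] If $U'\subseteq U$, then $\sigma(U,M)\leq\sigma(U',M)+(\dim E/U'M)^2$.
\item[(c)] If the system is nonsingular and $U,M\neq0$, then $\rho\geq T-1$. For every integer $r$ with $T-1\leq r\leq\rho$, there is $E_0\subseteq E$ of dimension $\rho-r$ such that $U\times M\to E/E_0$ is nonsingular.
\end{itemize}
\end{lemma}

\begin{proof}
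(a) In \eqref{eq:sigma} we have $um'\otimes m=um\otimes m'$, which is zero for $u\in U_m$. So the image of $E\otimes m$ has dimension at most $\dim(E/U_mM)$. Dividing by this image also kills $Um\otimes M$, and leaves the space \eqref{eq:sigma} of the quotient system.

(b) It suffices to treat a hyperplane $U'$, since a chain of hyperplanes then gives the general case. Fix $u\in U\setminus U'$, and put $M_0=\{m:um\in U'M\}$. Then $\dim M/M_0=\dim E/U'M$. The image of $U'M\otimes M$ in \eqref{eq:sigma} has dimension at most $\sigma(U',M)$. Modulo this image, \eqref{eq:sigma} is spanned by the classes of $um\otimes m'$. Such a class vanishes if $m\in M_0$ and, by symmetry, if $m'\in M_0$.

(c) The first claim is Hopf's bound. The system defines a morphism $\mathbb P(U)\times\mathbb P(M)\to\mathbb P(E)$. It is finite because it pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,1)$. Its image is therefore closed of dimension $T+n-2$, while $\dim\mathbb P(E)=n+\rho-1$. Hence $\rho\geq T-1$, and for $r\geq T-1$ a general linear subspace of projective dimension $\rho-r-1$ misses the image.
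\end{proof}

\begin{lemma}[Nonsingular systems]\label{lem:freiman}
Consider a nonsingular system with $T\geq2$ and $M\neq0$. For every integer $r$ with $T-1\leq r\leq\rho$,
\[
\sigma(U,M)\leq\Bigl(\rho-r+\frac{r}{T-1}+1\Bigr)n+r^2 .
\]
\end{lemma}

\begin{proof}
Replacing $E$ by the quotient $E/E_0$ of Lemma~\ref{lem:basic}(c) lowers $\sigma$ by at most $(\rho-r)n$. We may therefore assume $r=\rho$. Put $\kappa=\rho/(T-1)$. We prove $\sigma(U,M)\leq(\kappa+1)n+\rho^2$ by induction on $T+n$.

Suppose first that some $U'\subseteq U$ of dimension $t$, with $2\leq t<T$, has growth $\rho'\leq\kappa(t-1)$. Induction and Lemma~\ref{lem:basic}(b) give
\[
\sigma(U,M)\leq(\kappa+1)n+\rho'^2+(\rho-\rho')^2\leq(\kappa+1)n+\rho^2 .
\]

Otherwise, every nonzero $U'\subseteq U$ satisfies
\begin{equation}\label{eq:minimal}
\dim(E/U'M)\leq\kappa\,(T-\dim U').
\end{equation}
Here the case $\dim U'=1$ holds with equality, by nonsingularity. Choose $m_1\neq0$ and put $M_1=\langle m_1\rangle$. As long as the quotient system by $M_{j-1}$ is singular, choose $m_j\notin M_{j-1}$ for which
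\[
U_j=\{u:um_j\in UM_{j-1}\}
\]
is nonzero, and put $M_j=M_{j-1}+\langle m_j\rangle$. The process stops at some $M_\ell$ whose quotient system is nonsingular, possibly zero. Let $g=\dim UM_\ell-\ell$. Then $g\geq T-1$ by Lemma~\ref{lem:basic}(c), and the quotient has growth $\rho-g\geq0$.

Apply Lemma~\ref{lem:basic}(a) to $m_1,\ldots,m_\ell$ in turn. The first step contributes $\dim E=n+\rho$. By \eqref{eq:minimal}, step $j\geq2$ contributes at most
\[
\kappa(T-\dim U_j)=\kappa(\dim UM_j-\dim UM_{j-1}).
\]
These terms sum to $\kappa(\ell+g-T)$. Since $(\rho-g)/(T-1)+1\leq\kappa$, induction bounds the contribution of the last quotient by $\kappa(n-\ell)+(\rho-g)^2$. This bound also holds if that quotient is zero. Using $\rho=\kappa(T-1)$, we obtain
\[
\sigma(U,M)\leq(\kappa+1)n+\kappa(g-1)+(\rho-g)^2 .
\]
Finally, $\kappa(g-1)\leq\rho g\leq\rho^2-(\rho-g)^2$ because $g\leq\rho$.
\end{proof}

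\begin{lemma}[Systems with small cokernels]\label{lem:cokernel}
Let $T\geq3$, and suppose that $\dim(E/uM)\leq\gamma$ for every nonzero $u\in U$. Then $\sigma(U,M)\leq\gamma n+(T-1)^2$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. The hypothesis passes to quotient systems. If the system is singular, choose $m\neq0$ with $U_m\neq0$ and apply Lemma~\ref{lem:basic}(a), whose first term is at most $\gamma$. If the system is nonsingular, then $\rho=\dim(E/uM)\leq\gamma$. Lemma~\ref{lem:freiman} with $r=T-1$ gives
\[
\sigma(U,M)\leq(\rho-T+3)n+(T-1)^2\leq\gamma n+(T-1)^2.\qedhere
\]
\end{proof}

\section{Optimality for Large $K$ and $L$}\label{sec:large}

We return to a scheme. The next lemma turns decodability into two dimension inequalities.

\begin{lemma}\label{lem:count}
Let $u\in\cU$ and $v\in\cV$ be nonzero.
\begin{itemize}
\item[(a)] We have $\dim(\cN\cB_v)\geq(K+1)L$.
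\item[(b)] Let $k_u$ be the dimension of the kernel of multiplication by $u$, as a map $\cD/\cV\to\cU\cD/\cU\cV$. Then $(k_u+1)K\leq T\dim(\cC\cV)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:inj}, the space $\cA\cB_v$ has dimension $KL$ and meets $\cN$ trivially. By Lemma~\ref{lem:support}(b), the space $u\cB_v\subseteq\cN$ has dimension $L$. Their sum has dimension $(K+1)L$ and is supported in $\supp v$. Multiplication by $v$ maps it injectively into $\cN\cB_v$.

(b) Lift the kernel to a space $\cB'\subseteq\cD$ of dimension $k_u$, so that $\cB'\cap\cV=0$ and $u\cB'\subseteq\cU\cV$. As in (a), the space $\cA_u\cB'+\cA_uv$ has dimension $(k_u+1)K$ and is supported in $\supp u$. Multiplication by $u$ maps it injectively into $\cA_u\cU\cV\subseteq\cU(\cC\cV)$. The last space has dimension at most $T\dim(\cC\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
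Put $w=\dim\cN$, and fix a nonzero $v\in\cV$. If $w\geq K+L+1+(T-1)^2$, we are done. Assume therefore that
\begin{equation}\label{eq:assume}
w\leq K+L+(T-1)^2 .
\end{equation}

\emph{Step 1: The two halves of the nuisance space are small.} We claim that
\begin{equation}\label{eq:small}
\dim(\cU\cD)<L+3T^2,\qquad\dim(\cC\cV)<K+3T^2 .
\end{equation}
The system $\cU\times\cB_v\to\cU\cB_v$ is nonsingular by Lemma~\ref{lem:support}(b). Let $\rho$ be its growth, and suppose that $\rho\geq r$, where $r=2T^2$. The subspace $\cU\cB_v$ has codimension $w-L-\rho$ in $\cN$. Lemmas~\ref{lem:count}(a) and~\ref{lem:freiman} give
\[
(K+1)L\leq(w-L-\rho)L+\Bigl(\rho-r+\frac r{T-1}+1\Bigr)L+r^2 .
\]
Since $T\geq3$ and $L\geq8T^2$, it follows that
\[
w-K-L\geq r-\frac r{T-1}-\frac{r^2}L\geq2T^2-2T-3-\frac{T^2}2>(T-1)^2 .
\]
This contradicts \eqref{eq:assume}. Hence $\rho<2T^2$, and $\cU\cD=\cU\cB_v+\cU\cV$ has dimension less than $L+3T^2$. The second inequality in \eqref{eq:small} is symmetric.

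\emph{Step 2: The mask--mask entries are independent.} We claim that $\dim(\cU\cV)=T^2$. Otherwise $\sum_tu_tv'_t=0$ for some $v'_1,\ldots,v'_T\in\cV$ that are not all zero, say $v'_1\neq0$. Define
\[
\theta:\cC\otimes\cD\longrightarrow\cC\cV\otimes\cU\cD,\qquad c\otimes d\longmapsto\sum_tv'_tc\otimes u_td .
\]
The image of $\theta$ is killed by the multiplication map $\cC\cV\otimes\cU\cD\to\F^N$.

The map $\theta$ is injective. Indeed, suppose that it kills $\sum_jc_j\otimes d_j$, where the $d_j$ form a basis of $\cD$. Evaluating the first tensor factor at a worker $i\in\supp v'_1$ gives
\[
\Bigl(\sum_tv'_t(i)u_t\Bigr)\Bigl(\sum_jc_j(i)d_j\Bigr)=0 .
\]
The first factor is a nonzero element of $\cU$. By Lemma~\ref{lem:support}(b), $c_j(i)=0$ for all $j$. Thus $v'_1c_j=0$, and the same lemma gives $c_j=0$.

Consequently, by \eqref{eq:small},
\[
\dim\bigl((\cC\cV)(\cU\cD)\bigr)\leq(K+3T^2)(L+3T^2)-KL\leq\Bigl(\frac{121}{64}-1\Bigr)KL<KL .
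\]
But for nonzero $u\in\cU$, this product contains $uv\cA_u\cB_v$. That space has dimension $KL$, by \eqref{eq:inj} and because $\cA_u\cB_v$ is supported in $\supp(uv)$. The contradiction proves the claim.

\emph{Step 3: The final count.} Put $h=\dim(\cU\cD)$, and consider the system
\[
\cU\times M\to E,\qquad M=\cD/\cV,\qquad E=\cU\cD/\cU\cV .
\]
Here $\dim M=L$, and $\dim E=h-T^2$ by Step~2. For every nonzero $u\in\cU$, Lemma~\ref{lem:count}(b) and \eqref{eq:small} give $k_u<T-1+3T^3/K$. Hence
\[
\dim(E/uM)=h-T^2-L+k_u\leq\gamma,\qquad\text{where}\quad\gamma=h-T^2-L+T-1+\frac{3T^3}K .
\]
Multiplication maps the space \eqref{eq:sigma} of this system onto $\cU\cD\cD/\cU\cD\cV$. Also $\dim(\cU\cD\cV)\leq Th$. Lemma~\ref{lem:cokernel} therefore gives
\[
\dim(\cU\cD\cD)\leq Th+\gamma L+(T-1)^2 .
\]
Since $\cU\cD$ has codimension $w-h$ in $\cN$, Lemma~\ref{lem:count}(a) yields
\[
(K+1)L\leq(w-h)L+Th+\gamma L+(T-1)^2 .
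\]
Divide by $L$, substitute $\gamma$, and use $Th/L<T+3T^3/L$. We obtain
\[
w>K+L+T^2-2T+2-\frac{3T^3}K-\frac{3T^3+(T-1)^2}L
\geq K+L+1+(T-1)^2-\frac{7T^3}{\min\{K,L\}} .
\]
The theorem follows from $N\geq KL+w$.
\end{proof}

\section{The Complete-Intersection Construction}

Fix $1\leq r,s<T$, and put
\[
\alpha=\lceil T/r\rceil-1\geq1,\qquad\beta=\lceil T/s\rceil-1\geq1,\qquad N=(K+r)(L+s)+\alpha\beta .
\]
Let $S(i,j)$ be the space of polynomials of degree at most $i$ in $x$ and at most $j$ in $y$. It is zero if $i<0$ or $j<0$. Polynomials $P\in S(K+r,\alpha)$ and $Q\in S(\beta,L+s)$ define curves of these bidegrees in $\mathbb P^1\times\mathbb P^1$, with intersection number $N$.

Let $\cI$ be the variety of tuples $(P,Q,p_1,\ldots,p_N)$ for which the two curves meet exactly in the $N$ distinct points $p_i$, all in the affine plane. Worker $i$ evaluates functions at $p_i$. Write $P=\sum_jP_j(y)x^j$ and $Q=\sum_jQ_j(x)y^j$. The data functions are the Horner polynomials
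\[
a_k=\sum_{j\geq k}P_j(y)x^{j-k}\quad(k\in[K]),\qquad
b_\ell=\sum_{j\geq\ell}Q_j(x)y^{j-\ell}\quad(\ell\in[L]).
\]
The masks $u_t$ and $v_t$ will be chosen from $U^*=S(r-1,\alpha)$ and $V^*=S(\beta,s-1)$, respectively. Both spaces have dimension at least $T$.

Until the last subsection we work over an algebraically closed field $\F$ of any characteristic. We will test open conditions at a \emph{grid pair}
\[
P=f_1(x)g_1(y),\qquad Q=f_2(x)g_2(y),
\]
where $f_1,g_1,f_2,g_2$ have degrees $K+r,\alpha,\beta,L+s$, and where $f_1f_2$ and $g_1g_2$ have no repeated roots. Its common zeros form two grids:
\[
G_1=\{f_1=g_2=0\},\quad|G_1|=(K+r)(L+s),\qquad G_2=\{f_2=g_1=0\},\quad|G_2|=\alpha\beta .
\]
So a grid pair, with any ordering of its zeros, is a point of $\cI$.

\subsection{Irreducibility}

\begin{lemma}\label{lem:irreducible}
The variety $\cI$ is irreducible.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the open set of pairs $(P,Q)$ whose curves have no common point at infinity. Let $\mathcal Z$ be the variety of triples $(P,Q,p)$ with $(P,Q)\in\mathcal S$ and $P(p)=Q(p)=0$. It is smooth, being open in a vector bundle over the affine plane. The map $\mathcal Z\to\mathcal S$ is finite and flat of degree $N$, and it is \'etale over a grid pair. The variety $\cI$ parametrizes orderings of the fibers over the \'etale locus. It is therefore irreducible if the Galois group of this cover is the full symmetric group. We show that the group is $2$-transitive and contains a transposition.

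Both polynomial spaces contain $1,x,y$, so two distinct points impose independent conditions on each. The tuples $(P,Q,p,p')$, with $p\neq p'$ common zeros, thus form a vector bundle over an irreducible variety. This gives $2$-transitivity.

Next take $P=f_1(x)g_1(y)$ as in a grid pair, so that its curve is a union of lines. Let $Q$ be general subject to vanishing at one crossing point $p$ of these lines. On each line, $Q$ restricts to a general polynomial of the allowed degree, subject only to vanishing at $p$ if the line contains $p$. Moreover, $Q$ is nonzero at every other crossing point. Hence $(P,Q)\in\mathcal S$, and its fiber consists of one double point and $N-2$ simple points.

Over the henselization of $\mathcal S$ at this pair, the cover splits into $N-2$ sections and one piece of degree two. That piece is irreducible because $\mathcal Z$ is smooth, and it is generically \'etale. The Galois group therefore contains a transposition.
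\end{proof}

\subsection{Decodability}

Let $\cN^*$ be the space of evaluations of $\cA V^*+U^*\cB+U^*V^*$. It contains the nuisance space for every choice of masks.

\begin{lemma}\label{lem:decodable}
At every point of $\cI$ we have $\dim\cN^*\leq N-KL$. On a nonempty open subset of $\cI$, the functions $a_kb_\ell$ are linearly independent modulo $\cN^*$.
\end{lemma}

\begin{proof}
Put $H=U^*V^*=S(r+\beta-1,s+\alpha-1)$, and write $z_+=\max\{z,0\}$. We have $xa_k=a_{k-1}-P_{k-1}(y)$, where $a_0=P$ vanishes at the workers. By induction, the function $x^ia_k$ lies in $\cA+S(i-1,\alpha)$. Hence $\cA V^*$ is spanned modulo $H$ by the functions $y^ja_k$ with $0\leq j<s$ and $k\in[K]$.

If $k>K-\beta$, then $a_k$ has $x$-degree at most $r+\beta-1$, so these functions already lie in $H$. Thus $\cA V^*$ adds at most $s(K-\beta)_+$ dimensions to the evaluations of $H$. Symmetrically, $U^*\cB$ adds at most $r(L-\alpha)_+$.

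Evaluation on $H$ kills the subspace
\[
P\cdot S(\beta-K-1,s-1)+Q\cdot S(r-1,\alpha-L-1).
\]
This sum is direct. Indeed, $P$ and $Q$ are coprime, and $P$ has $x$-degree exactly $K+r$ because the curves do not meet at infinity; so $P$ divides no nonzero polynomial of $x$-degree below $r$. The subspace therefore has dimension $s(\beta-K)_++r(\alpha-L)_+$. Altogether,
\[
\dim\cN^*\leq(r+\beta)(s+\alpha)+s(K-\beta)+r(L-\alpha)=N-KL .
\]

It follows that the $a_kb_\ell$ are independent modulo $\cN^*$ wherever the evaluations of $(\cA+U^*)(\cB+V^*)$ span $\F^N$. This is an open condition, and we check it at a grid pair. There $a_k$ is $g_1(y)$ times a polynomial in $x$ of degree $K+r-k$, so
\[
\cA+U^*\supseteq g_1(y)\,S(K+r-1,0),\qquad\cB+V^*\supseteq f_2(x)\,S(0,L+s-1).
\]
The product of the two right-hand sides vanishes on $G_2$ and gives all functions on $G_1$. The space $H\supseteq S(\beta-1,\alpha-1)$ gives all functions on $G_2$. Together they span $\F^N$.
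\end{proof}

\subsection{Privacy}

\begin{lemma}\label{lem:private}
At a grid pair, evaluation is injective on $U^*$ and on $V^*$.
\end{lemma}

\begin{proof}
Let $u\in S(r-1,\alpha)$ vanish on both grids. It vanishes identically on the $L+s$ horizontal lines of $G_1$, since each contains $K+r$ grid points. If $\alpha<L+s$, this forces $u=0$.

Otherwise $T>r\alpha>rs$, and so $\beta\geq r$. Then $u$ also vanishes identically on the $\alpha$ horizontal lines of $G_2$. It now vanishes on more than $\alpha$ horizontal lines, so again $u=0$. The argument for $V^*$ is symmetric.
\end{proof}

\subsection{Descent to Finite Fields}

We use the following consequence of the Lang--Weil estimate~\cite{LW}. Let $X$ be a quasi-affine scheme of finite type over $\mathbb Z$ whose reduction modulo every prime is nonempty and geometrically irreducible. Then $X(\Fq)\neq\varnothing$ for all sufficiently large $q$. The threshold is uniform in the characteristic, because the constants in the estimate are bounded in terms of the number of variables and the number and degrees of the defining polynomials.

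\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Consider $\cI\times(U^*)^T\times(V^*)^T$, whose last two factors record the masks. By Lemma~\ref{lem:irreducible}, it is geometrically irreducible in every characteristic. Let $X$ be the open subset on which
\begin{itemize}
\item the evaluations of $(\cA+U^*)(\cB+V^*)$ have rank $N$, and
\item for every set $\tau$ of $T$ workers, the matrices $(u_t(p_i))_{i\in\tau,\,t\in[T]}$ and $(v_t(p_i))_{i\in\tau,\,t\in[T]}$ are invertible.
\end{itemize}

The first condition holds at a grid pair, as shown in the proof of Lemma~\ref{lem:decodable}. By Lemma~\ref{lem:private}, the evaluations of $U^*$ at a grid pair have rank at least $T$. So some $T$ masks and some $T$ points give an invertible matrix. Reordering the points makes this happen on any prescribed $\tau$, and the same holds for $V^*$.

Each of the finitely many conditions thus defines a nonempty open set. By irreducibility, $X$ is nonempty and geometrically irreducible in every characteristic. It is defined by equations and inequations with integer coefficients that depend only on $K,L,T,r,s$. Hence $X(\Fq)\neq\varnothing$ for all $q\geq q_0(K,L,T)$.

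A point of $X(\Fq)$ gives coefficient functions with values in $\Fq$. The first condition gives (D), by the proof of Lemma~\ref{lem:decodable}. The second shows that $\cU$ and $\cV$ restrict onto all functions on any set of at most $T$ workers, which gives (P). We obtain a scheme with $N=(K+r)(L+s)+\alpha\beta$ workers.
\end{proof}

\end{document}
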